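# The Cauchy reals can be countable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is consistent with intuitionistic Zermelo–Fraenkel set theory IZF that the Cauchy reals are countable. In our models the Cauchy and Dedekind reals coincide, and every real in $[0,1]$ has an expansion in every base. One model is realizability relative to a multivalued oracle, in the sense of Kihara. The other is Heyting-valued, so the reals can be countable in a Grothendieck topos. We also show that countability of the reals yields a nowhere continuous real function, which answers a question of Bauer and Hanson.

## 1. Introduction

An inhabited set is *countable* if it is the image of a map from $\mathbb N$. Write $\mathbb R$ for the Dedekind reals and $I$ for $[0,1]\subseteq\mathbb R$. The *Cauchy reals* $\mathbb R_C\subseteq\mathbb R$ are the reals $x$ for which there is a rational sequence $(q_n)$ with $|x-q_n|\le 2^{-n}$.

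The usual proofs that the reals are uncountable need either excluded middle or countable choice. Can both be avoided? The question appears in a 2004 exchange between Bauer and Schuster [3]. Blechschmidt and Hutzler [5] record it as a problem of Bauer, for the various kinds of reals in toposes and in IZF.

### Previous results

Blechschmidt and Hutzler [5] proved without either principle that the MacNeille reals are uncountable.

Bauer and Hanson [2], using a theorem of Miller [14], constructed a parameterized realizability topos in which the Dedekind reals and the Hilbert cube $I^{\mathbb N}$ are countable. This is the strongest previous result; see [1] for a recent application. It leaves the following matters unsettled.

- It does not answer the question for the Cauchy reals. Indeed, [2] states that these are uncountable in its topos.
- The authors expect, but do not verify, that the construction yields a model of intuitionistic set theory. It does not give a Grothendieck topos.
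- They leave open whether all maps $\mathbb R\to\mathbb R$ in their topos are continuous.

### New results

Let IVT be the statement that every uniformly continuous $f\colon I\to\mathbb R$ with $f(0)<0<f(1)$ has a zero. Theorems A and B are proved intuitionistically and without countable choice. They hold in IZF and in every topos with a natural numbers object.

**Theorem A.** *Assume IVT. Then every Dedekind real in $I$ has a base-$b$ expansion, for every integer $b\ge2$. In particular, $\mathbb R_C=\mathbb R$.*

It was known that the intermediate value theorem gives binary expansions of reals *already presented by Cauchy sequences* [4]. Theorem A produces the sequence from a cut.

**Theorem B.** *If $\mathbb R$ is countable, there is a function $f\colon\mathbb R\to\mathbb R$ such that the sequence $(f(y+2^{-k}))_k$ is unbounded for every $y$.*

**Theorem C (main theorem).** *Consider the following statements.*

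1. *The Cauchy reals are countable.*
2. *$\mathbb R_C=\mathbb R$, and every real in $I$ has an expansion in every base $b\geq 2$.*
3. *Some function $\mathbb R\to\mathbb R$ is not sequentially continuous at any point.*

*They hold simultaneously*

- *(a) in a nondegenerate subtopos of the effective topos that satisfies Markov's principle;*
- *(b) in the sheaf topos $\mathrm{Sh}(\Omega)$ and the Heyting-valued universe $V^\Omega$, for some nontrivial complete Heyting algebra $\Omega$.*

*Hence, if ZF is consistent, so is IZF together with 1–3.*

Thus IZF cannot even prove that the reals having a decimal expansion are uncountable. The set of digit sequences is of course still uncountable. Each term of our enumeration of $I$ has an expansion, but there is no sequence of such expansions to diagonalize against. Theorem C also covers every notion of real between $\mathbb R_C$ and $\mathbb R$, such as limits of Cauchy sequences without a modulus.

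**Consequences for the topos of [2].** Theorem B answers the continuity question negatively. Theorem A requires a correction to [2]. That paper asserts that IVT holds, that $\mathbb R$ is countable, and that $\mathbb R_C$ is uncountable, and these three statements are jointly inconsistent. The first two follow from its theorem that $I^{\mathbb N}$ is countable. Given that theorem, the Cauchy reals of that topos are in fact countable. No proof below depends on a result of [2].

### Method

For Theorem C(a) we use the central idea of Kihara [11]. Treat a $\forall\exists$-statement as a *multivalued oracle*, and close that oracle under repeated queries to obtain a $j$-operator. The resulting model has witnesses for the statement but need not have a function choosing them.

In Section 4 we apply this directly, to an oracle that approximates a sequence of Miller's kind. That section is close in spirit to [2]. The topological construction of Section 5 can be described in similar terms. The oracle there supplies an index for a continuous function, and we close it under countably many queries at once.

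## 2. Intermediate values give digit expansions

Sections 2 and 3 are intuitionistic. We use unique choice and finite choice, both of which are provable.

We also use standard facts about $\mathbb R$. It is a Cauchy complete Archimedean ordered field and a lattice. If $u<v$, then $u<x$ or $x<v$. The relation $x\le y$ means $\neg(y<x)$ and is antisymmetric. An equation or non-strict inequality between continuous functions holds everywhere if it holds on $\mathbb Q$.

Put $\kappa(s)=\max(0,\min(1,s))$. The first lemma is well known.

**Lemma 2.1.** *IVT implies that $a\le0$ or $a\ge0$, for every $a\in\mathbb R$.*

*Proof.* Replacing $a$ by $\max(-\frac14,\min(a,\frac14))$, we may assume $|a|\le\frac14$. Let
$$h(t)=\min(t-\tfrac13,0)+\max(t-\tfrac23,0).$$
IVT gives $t$ with $h(t)=a$. If $t<\frac23$ then $a\le0$, and if $t>\frac13$ then $a\ge0$. ∎

To prove Theorem A, we pull a real back along the Cantor function and then move to a nearest point of the Cantor set. There the digits are unique, so no countable choice is needed to collect them.

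**Proof of Theorem A.** Fix $b\ge2$ and put $\beta=2b-1$. For a string $\sigma\in\{0,\dots,b-1\}^n$ define
$$\ell_\sigma=\sum_{i<n}2\sigma_i\beta^{-i-1},\qquad J_\sigma=[\ell_\sigma,\ \ell_\sigma+\beta^{-n}],\qquad v_\sigma=\sum_{i<n}\sigma_i b^{-i-1}.$$
The $b^n$ intervals of level $n$ occur in lexicographic order and are separated by gaps of length at least $\beta^{-n}$. If $\tau$ extends $\sigma$, then $J_\tau\subseteq J_\sigma$.

*Step 1: two functions.* For $t\in\mathbb R$ and $|\sigma|=n$, let
$$\delta_\sigma(t)=\max(0,\ \ell_\sigma-t,\ t-\ell_\sigma-\beta^{-n})$$
be the distance from $t$ to $J_\sigma$. Put
$$d_n(t)=\min_{|\sigma|=n}\delta_\sigma(t),\qquad c_n(t)=b^{-n}\sum_{|\sigma|=n}\kappa\big(\beta^n(t-\ell_\sigma)\big).$$
These are Lipschitz functions on $\mathbb R$. The function $c_n$ maps $J_\sigma$ affinely onto $[v_\sigma,v_\sigma+b^{-n}]$. It is constant on the closure of each gap, equals $0$ for $t\le0$, and equals $1$ for $t\ge1$.

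We have
$$|c_{n+1}-c_n|\le b^{-n},\qquad 0\le d_{n+1}-d_n\le\beta^{-n}.$$
It suffices to check this at rational points, where all case distinctions are decidable. The functions $c_n,c_{n+1}$ agree outside the intervals of level $n$, and both map each such $J_\sigma$ into $[v_\sigma,v_\sigma+b^{-n}]$. Each interval of level $n+1$ lies in one of level $n$, and each interval of level $n$ contains one of level $n+1$.

Hence $c_n$ and $d_n$ converge uniformly to uniformly continuous functions $c$ and $d$, and $0\le d_n\le d$.

*Step 2: two identities.* For every real $t$,
$$c(t-d(t))=c(t)=c(t+d(t)),\tag{1}$$
$$\min\big(d(t-d(t)),\ d(t+d(t))\big)=0.\tag{2}$$
First consider these identities for $c_n,d_n$ and rational $t$. If $t$ lies in an interval of level $n$, then $d_n(t)=0$ and they are trivial. Otherwise $t$ lies in a gap or in one of the two outer rays. The closure of that gap or ray contains both points $t\pm d_n(t)$, and $c_n$ is constant on it. One of the two points is an endpoint of it, and $d_n$ vanishes there.

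So the identities hold for $c_n,d_n$ on $\mathbb Q$, and by continuity on $\mathbb R$. Uniform convergence gives (1) and (2).

*Step 3: a preimage in the Cantor set.* Let $y\in I$. The function
$$\hat c(t)=c(t)+\min(t,0)+\max(t-1,0)$$
satisfies $\hat c(-1)<y<\hat c(2)$. By IVT, rescaled to $[-1,2]$, there is $t$ with $\hat c(t)=y$. Each of $t<0$ and $t>1$ would give $y=t\notin I$. So $t\in I$ and $c(t)=y$.

By Lemma 2.1, one of the two numbers in (2) is at most the other, and is therefore $0$. Together with (1), this gives a real $w$ with
$$d(w)=0,\qquad c(w)=y.$$

*Step 4: the digits.* Fix $n$. Since $d_n(w)=0$, some $\sigma$ of length $n$ has $\delta_\sigma(w)<\beta^{-n}/2$. For every other $\tau$ of length $n$ we have $\delta_\sigma(w)+\delta_\tau(w)\ge\beta^{-n}$, so $\delta_\tau(w)>0$. If also $\delta_\sigma(w)>0$, then $d_n(w)>0$, which is false. Hence $\delta_\sigma(w)=0$.

Thus for every $n$ there is *exactly one* $\sigma$ of length $n$ with $w\in J_\sigma$. By uniqueness these strings extend one another. Unique choice gives $\alpha\in\{0,\dots,b-1\}^{\mathbb N}$ with $w\in J_{\alpha\restriction n}$ for all $n$. Then $|c_n(w)-v_{\alpha\restriction n}|\le b^{-n}$, and letting $n\to\infty$ gives
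$$y=c(w)=\sum_i\alpha_i b^{-i-1}.$$

Finally, every real has the form $m(2y-1)$ with $m\in\mathbb N$ and $y\in I$. So every real is a Cauchy real. ∎

## 3. Consequences of countability

**Proof of Theorem B.** Let $(x_n)$ enumerate $\mathbb R$, and define
$$g_m(y)=\min_{i\le m}|y-x_i|,\qquad f(y)=\sum_{m=0}^\infty 8^m g_m(y).$$
Every $y$ equals some $x_n$, and then $g_m(y)=0$ for all $m\ge n$. So the series converges for every $y$. Its sum is unique, so $f$ is a function.

Fix $y$ and $m$, and put $\varepsilon=2^{-2m-1}$. The $m+2$ points
$$z_k=y+2^{-k}\qquad(m\le k\le 2m+1)$$
are pairwise at distance at least $\varepsilon$. For each of the finitely many pairs $(k,i)$ with $i\le m$, select a true alternative from
$$|z_k-x_i|<\varepsilon/2\qquad\text{or}\qquad|z_k-x_i|>\varepsilon/4.$$
For each $i$, the first alternative is selected for at most one $k$. There are only $m+1$ values of $i$, so for some $k$ the second alternative is selected for all $i$. For this $k$,
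$$f(z_k)\ge 8^m g_m(z_k)\ge 8^m\varepsilon/4=2^{m-3}.$$
Since $m$ was arbitrary, the sequence is unbounded. ∎

**Proposition 3.1.** *If $I^{\mathbb N}$ is countable, then statements 1–3 of Theorem C hold.*

*Proof.* We first derive IVT by Lawvere's fixed-point argument [12], as in [2]. Let $E\colon\mathbb N\to I^{\mathbb N}$ be onto, and let $g\colon I\to I$ be any map. The sequence $k\mapsto g(E(k)(k))$ equals some $E(n)$. Then $E(n)(n)$ is a fixed point of $g$.

Given $f$ with $f(0)<0<f(1)$, take $t$ with $t=\kappa(t-f(t))$. Suppose $f(t)>0$. If $t>0$, then $\kappa(t-f(t))<t$, which is impossible. So $t=0$, contradicting $f(0)<0$. Symmetrically, $f(t)<0$ is impossible. Hence $f(t)=0$.

Theorem A now gives statement 2. The map $(m,n)\mapsto m(2E(n)(0)-1)$ is onto $\mathbb R=\mathbb R_C$, which gives statement 1. Theorem B gives statement 3. ∎

It remains to construct models in which $I^{\mathbb N}$ is countable. From now on the metatheory is ZFC. We use the following case of the Kakutani–Fan–Glicksberg theorem [7].

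**Fixed-point theorem.** *Let $Y$ be a countable product of copies of $[0,1]$. Every multifunction $\Gamma\colon Y\rightrightarrows Y$ with closed graph and nonempty convex values has a point $y\in\Gamma(y)$. In particular, every continuous map $Y\to Y$ has a fixed point.*

## 4. The oracle model

### 4.1 Realizability relative to a multifunction

We identify pairs and rationals with their numerical codes. Let $F\colon\mathbb N\rightrightarrows\mathbb N$ have nonempty values. An *$F$-run* of an oracle program is a computation in which each query $u$ is answered by an arbitrary element of $F(u)$. Every program has at least one run on every input.

Write $e\cdot m\Downarrow S$ if every $F$-run of program $e$ on input $m$ halts with output in $S$. This is the universal computation $F^\diamond$ of [11, §3.2.2].

The operation
$$j_F(S)=\{\langle e,m\rangle: e\cdot m\Downarrow S\}$$
is a Lawvere–Tierney topology on the effective topos. The logic of its subtopos $\mathrm{Eff}_F$ is $F$-realizability [11, §§3.3.2 and 3.3.5]; see also [13].

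We need only the second-order arithmetic of this topos. Set variables range over maps $X\colon\mathbb N\to\mathcal P(\mathbb N)$, and the set $\|\varphi\|$ of realizers of $\varphi$ is defined as follows.

- Arithmetical atomic formulas, $\wedge$, $\vee$ and $\exists n$ are treated as in Kleene realizability, and $\|n\in X\|=X(n)$.
- $e\in\|\varphi\to\psi\|$ iff $e\cdot m\Downarrow\|\psi\|$ for all $m\in\|\varphi\|$.
- $e\in\|\forall n\,\varphi(n)\|$ iff $e\cdot n\Downarrow\|\varphi(n)\|$ for all $n$.
- $\forall X$ and $\exists X$ are interpreted by intersection and union.

A sentence holds in $\mathrm{Eff}_F$ iff it has a realizer. Since $j_F(\emptyset)=\emptyset$, the topos is nondegenerate.

Markov's principle is realized by the usual search. Indeed, if $\varphi(n)$ has a realizer then $\neg\varphi(n)$ has none, so every run of a decision procedure for $\varphi(n)$ answers positively.

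Say that $e$ *approximates* a real $y$ if, for every $k$,
$$e\cdot k\Downarrow\{q\in\mathbb Q:|q-y|\le2^{-k}\}.$$

### 4.2 The oracle

For $a\in I^{\mathbb N}$ let
$$F_a(n,k)=\{q\in 2^{-k}\mathbb Z\cap I:\ |q-a_n|\le2^{-k}\}.$$
These sets are finite and nonempty. The next lemma is Miller's fixed-point construction [14], adapted to these oracles.

**Lemma 4.1.** *There is $\mu\in I^{\mathbb N}$ such that $\mu_e=y$ whenever $e$ approximates $y\in I$ relative to $F_\mu$.*

*Proof.* For fixed $a,n,k$ we have $F_{a'}(n,k)\subseteq F_a(n,k)$ for all $a'$ near $a$.

Suppose that all $F_a$-runs of $e$ on $k$ halt. By König's lemma there are finitely many of them. Let $O_a(e,k)\subseteq\mathbb Q$ be their set of outputs. These runs make only finitely many queries. So, for $a'$ near $a$, every $F_{a'}$-run of $e$ on $k$ is an $F_a$-run.

Call $e$ *$k$-good at $a$* if all its $F_a$-runs on the inputs $0,\dots,k$ halt, and some $z\in I$ satisfies $|z-q|\le2^{-i}$ for all $i\le k$ and $q\in O_a(e,i)$. In that case put
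$$\Gamma_{e,k}(a)=I\cap\bigcup_{q\in O_a(e,k)}[q-2^{-k},q+2^{-k}].$$
Otherwise put $\Gamma_{e,k}(a)=I$.

Each $\Gamma_{e,k}(a)$ is a closed interval, because the intervals in the union share the point $z$. A witness for $k$-goodness lies in $\Gamma_{e,i}(a)$ for all $i\le k$. Hence, by compactness, $\Gamma_e(a)=\bigcap_k\Gamma_{e,k}(a)$ is a nonempty closed interval.

If $e$ is $k$-good at $a$, it is $k$-good at all nearby $a'$, with no new outputs. So in every case $\Gamma_{e,k}(a')\subseteq\Gamma_{e,k}(a)$ for $a'$ near $a$. It follows that $\Gamma_{e,k}$ has closed graph, and hence so does $a\mapsto\prod_e\Gamma_e(a)$. Let $\mu$ be a fixed point of this multifunction.

If $e$ approximates $y\in I$ relative to $F_\mu$, then $e$ is $k$-good at $\mu$ for every $k$. Hence $|\mu_e-y|\le2^{1-k}$ for every $k$. ∎

Fix such a $\mu$ and put $F=F_\mu$. Below, "compute" refers to a fixed oracle program that gives a correct output on every run.

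### 4.3 The reals of the model

A *cut* is a pair $(L,U)$ of inhabited, disjoint sets of rationals with two further properties.

- It is *rounded*: $q\in L\leftrightarrow\exists r>q\,(r\in L)$, and dually for $U$.
- It is *located*: $q<r\to(q\in L\vee r\in U)$.

For an ordinary real $y$, let $L_y(q)=\mathbb N$ if $q<y$, and $L_y(q)=\emptyset$ otherwise. Define $U_y$ dually.

**Lemma 4.2.**

*(i) From a program approximating $y$ one can compute a realizer of "$(L_y,U_y)$ is a cut".*

*(ii) Suppose "$(L,U)$ is a cut" has a realizer. Then there is a real $y$, depending only on $(L,U)$, such that from any such realizer one can compute both a program approximating $y$ and a realizer of $(L,U)=(L_y,U_y)$.*

*Proof.* (i) One approximation gives rationals on both sides of $y$. Given $q<r$, an approximation with error less than $(r-q)/2$ lets us select a true alternative from $q<y$ and $y<r$.

Given $q<y$, compute approximations $s_k$ for $k=0,1,\dots$ until $q<s_k-2^{-k}$. This search halts on every run and yields a rational strictly between $q$ and $y$. The same works for $U_y$. The remaining clauses have trivial realizers.

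(ii) Since runs always exist, the sets $\{q:L(q)\ne\emptyset\}$ and $\{q:U(q)\ne\emptyset\}$ form an ordinary cut. Let $y$ be its real. The cut axioms intuitionistically imply
$$\forall k\,\exists q\ (q\in L\wedge q+2^{-k}\in U).$$
A realizer of this statement gives a program approximating $y$.

The inclusion $L\subseteq L_y$ has a trivial realizer. For the converse, given $q<y$, find a rational $r$ with $q<r<y$ as in (i), and apply the realizer of locatedness to $(q,r)$. Since $U(r)=\emptyset$, every run supplies an element of $L(q)$. The argument for $U$ is symmetric. ∎

**Proof of Theorem C(a).** By Proposition 3.1 it suffices to realize that $I^{\mathbb N}$ is countable.

Let $s$ be a computable function such that program $s(e,i)$, on input $k$, runs $e$ on $\langle i,k\rangle$. Define
$$E(e)(i)=\big(L_{\mu_{s(e,i)}},\,U_{\mu_{s(e,i)}}\big).$$
The oracle approximates $\mu_n$ uniformly in $n$. By Lemma 4.2(i), it is realized that $E$ is a double sequence of cuts. Membership of a cut in $I$ means $0\notin U\wedge1\notin L$, and for these cuts that is trivially realized. So $E$ is a map $\mathbb N\to I^{\mathbb N}$ in $\mathrm{Eff}_F$.

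Now let $r$ realize "for all $i$, $(L_i,U_i)$ is a cut in $I$". Let $y_i\in I$ be the reals given by Lemma 4.2(ii). From $r$ we compute the following program $e$. On input $\langle i,k\rangle$, it runs $r$ on $i$, extracts an approximating program by Lemma 4.2(ii), and runs that program on $k$.

Different runs may extract different programs, but all of them approximate $y_i$. So $s(e,i)$ approximates $y_i$, and Lemma 4.1 gives $\mu_{s(e,i)}=y_i$. By Lemma 4.2(ii) we can therefore compute from $r$ a realizer of
$$\forall i\ \ (L_i,U_i)=E(e)(i).$$
The procedure uses only $r$, and not the predicates $L_i,U_i$. Hence it realizes that $E$ is onto. ∎

## 5. The Heyting-valued model

Let $H=I^{\mathbb N}$ and $X=H^{\mathbb N}$, with the product topologies. A point $x=(x_n)_n$ of $X$ is a candidate enumeration of $H$. Let $G$ be the set of continuous maps $X\to H$.

Informally, our oracle receives a query $g\in G$ and answers with an unused index $n$. From then on the equation $x_n=g(x)$ is imposed. A single real involves countably many decisions, so the associated $j$-operator must be closed under countably many queries. A similar parallelization issue arises in [11, §3.4.2].

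The positions below resemble Prikry–Silver conditions and the generic partial surjections of [10]. The fixed-point theorem is used in the spirit of Miller's construction.

### 5.1 Positions and covers

A *position* is a partial function $p\colon\mathbb N\rightharpoonup G$ whose domain has infinite complement. Let $P$ be the set of positions, ordered by inclusion. Put
$$K_p=\{x\in X:\ x_n=p(n)(x)\text{ for all }n\in\operatorname{dom}p\}.$$
This set is closed, and $p\subseteq q$ implies $K_q\subseteq K_p$.

**Lemma 5.1.** *$K_p\neq\emptyset$ for every position $p$.*

*Proof.* Define $T\colon X\to X$ by $T(x)_n=p(n)(x)$ for $n\in\operatorname{dom}p$, and $T(x)_n=x_n$ otherwise. This map is continuous, so it has a fixed point. Its fixed points lie in $K_p$. ∎

Write $q\subseteq_B r$ if $q\subseteq r$ and $\operatorname{dom}r\subseteq\operatorname{dom}q\cup B$.

**Definition.** An upward closed set $S\subseteq P$ *covers* $p$ if, for every position $q\supseteq p$ and every infinite $B\subseteq\mathbb N\setminus\operatorname{dom}q$, there is $r\in S$ with $q\subseteq_B r$.

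In other words, the querying player can reach $S$ whichever infinite pool of unused indices the oracle offers.

The following facts are immediate. An upward closed set covers each of its members. If $S$ covers $p$, then $S$ is nonempty and covers every extension of $p$. Whether $S$ covers $p$ depends only on its members extending $p$, and is monotone in $S$.

**Lemma 5.2.** *Let $S$, $T$ and $S_0,S_1,\dots$ be upward closed.*

*(i) If $S$ covers $p$ and $T$ covers every $q\in S$, then $T$ covers $p$.*

*(ii) If every $S_m$ covers $p$, then $\bigcap_m S_m$ covers $p$.*

*(iii) For every $g\in G$, the set $\{r:g\in\operatorname{ran}r\}$ covers every position.*

*Proof.* Let $q\supseteq p$, and let $B\subseteq\mathbb N\setminus\operatorname{dom}q$ be infinite.

(i) Split $B$ into infinite sets $B_0,B_1$. Choose $r\in S$ with $q\subseteq_{B_0}r$. Since $B_1$ is disjoint from $\operatorname{dom}r$, there is $r'\in T$ with $r\subseteq_{B_1}r'$. Then $q\subseteq_B r'$.

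(ii) Split $B$ into infinite sets $B_*,B_0,B_1,\dots$. Starting from $r_0=q$, choose $r_{m+1}\in S_m$ with $r_m\subseteq_{B_m}r_{m+1}$. The domain of $r=\bigcup_m r_m$ misses $B_*$, so $r$ is a position. It lies in every $S_m$ by upward closure, and $q\subseteq_B r$.

(iii) Take $r=q\cup\{(n,g)\}$ for any $n\in B$. ∎

### 5.2 The $j$-operator

Let $\mathcal O$ consist of the families $U=(U_p)_{p\in P}$ of open subsets of $X$ such that $p\subseteq q$ implies $U_p\subseteq U_q$. This is a complete Heyting algebra. Joins and finite meets are computed pointwise, and
$$\Big(\bigwedge_m U^m\Big)_p=\operatorname{int}\bigcap_m U^m_p.\tag{3}$$

For $U\in\mathcal O$ and open $V\subseteq X$, the set
$$S(V,U)=\{q\in P:\ V\cap K_q\subseteq U_q\}$$
is upward closed. Define
$$(jU)_p=\bigcup\{V\text{ open}:\ S(V,U)\text{ covers }p\}.$$
A cover of $p$ covers all extensions of $p$, so $jU\in\mathcal O$.

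**Lemma 5.3.** *For every open $V\subseteq X$,*
$$V\subseteq(jU)_p\iff S(V,U)\text{ covers }p.\tag{4}$$
*Moreover, $j$ is a nucleus: $U\le jU$, $\ j(U\wedge U')=jU\wedge jU'$, and $jjU=jU$.*

*Proof.* Since $X$ is second countable, $(jU)_p$ is a countable union of open sets $V_m$ such that $S(V_m,U)$ covers $p$. If $V\subseteq(jU)_p$, then $S(V,U)\supseteq\bigcap_mS(V_m,U)$, which covers $p$ by Lemma 5.2(ii). The converse holds by definition. This proves (4).

We have $U\le jU$ because $p\in S(U_p,U)$.

Preservation of binary meets follows from (4), Lemma 5.2(ii), and the identity $S(V,U\wedge U')=S(V,U)\cap S(V,U')$.

For idempotence, let $V\subseteq(jjU)_p$, so that $S(V,jU)$ covers $p$. Fix $q\in S(V,jU)$. By (4), the set $S((jU)_q,U)$ covers $q$. Each of its members $r\supseteq q$ satisfies
$$V\cap K_r=(V\cap K_q)\cap K_r\subseteq(jU)_q\cap K_r\subseteq U_r.$$
So $S(V,U)$ covers $q$. By Lemma 5.2(i) it covers $p$, and hence $V\subseteq(jU)_p$. ∎

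Let
$$\Omega=\{U\in\mathcal O:jU=U\}.$$
As for any nucleus, $\Omega$ is a complete Heyting algebra and $j\colon\mathcal O\to\Omega$ preserves finite meets and all joins [9, II.2]. Meets in $\Omega$ are those of $\mathcal O$, and joins are obtained by applying $j$ to pointwise unions.

The least element of $\Omega$ is $\bot=j(\emptyset)$. By (4),
$$X\setminus K_p\subseteq\bot_p.\tag{5}$$
By Lemma 5.1 the set $S(X,\emptyset)$ is empty, so it covers no position. Hence $\bot_p\ne X$, and **$\Omega$ is nontrivial**.

### 5.3 The generic sequence is onto

We use the standard semantics of $V^\Omega$ and $\mathrm{Sh}(\Omega)$ [6, 8]. The universe $V^\Omega$ satisfies IZF. In both models, quantifiers over $\mathbb N$ and $\mathbb Q$ are evaluated by meets and joins over the ordinary naturals and rationals. A Dedekind real $y$ is specified by truth values $[\![a<y]\!]$ and $[\![y<a]\!]$, for $a\in\mathbb Q$, that satisfy the cut axioms.

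For open $O\subseteq X$, let $[O]\in\Omega$ be the result of applying $j$ to the constant family $O$. Then $O\subseteq[O]_p$ for all $p$, and $O\mapsto[O]$ preserves finite meets and all joins. The cut axioms and membership in $I$ are expressed by these operations. Therefore
$$[\![a<\dot x_{n,i}]\!]=[\{x:a<x_{n,i}\}],\qquad[\![\dot x_{n,i}<a]\!]=[\{x:x_{n,i}<a\}]$$
defines an internal sequence $(\dot x_n)_n$ of elements of $I^{\mathbb N}$.

**Proposition 5.4.** *The statement $\forall\xi\in I^{\mathbb N}\ \exists n\ (\xi=\dot x_n)$ has truth value $\top$.*

*Proof.* Let $\xi$ be a name and put $W=[\![\xi\in I^{\mathbb N}]\!]$. In the sheaf formulation, let $\xi$ be a section of $I^{\mathbb N}$ over $W$. Put
$$M=[\![\exists n\ \xi=\dot x_n]\!].$$
We must show $W\le M$. Fix $p\in P$ and an open set $V$ with $\overline V\subseteq W_p$. Such sets $V$ exhaust $W_p$, so it suffices to prove $V\subseteq M_p$.

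*Step 1: obtain all approximations at one position.* For $i,k\in\mathbb N$ and $a\in\mathbb Q\cap I$, put
$$A(i,k,a)=W\wedge[\![\,|\xi_i-a|<2^{-k}\,]\!].$$
The rationals are dense, so $W=\bigvee_aA(i,k,a)$ in $\Omega$ for all $i,k$. By (4) and Lemma 5.2(ii), the upward closed set
$$S=\Big\{q:\ W_p\cap K_q\subseteq\bigcup_aA(i,k,a)_q\ \text{ for all }i,k\Big\}$$
covers $p$. Fix $q\in S$.

*Step 2: represent $\xi$ by a continuous function.* Let $Z=\overline V\setminus\bot_q$. This set is closed, and $Z\subseteq W_p\cap K_q$ by (5).

For $x\in Z$ and $i\in\mathbb N$, consider all intervals
$$[a-2^{-k},\,a+2^{-k}]\qquad\text{such that }x\in A(i,k,a)_q.$$
There is such an interval for every $k$, because $q\in S$. Any two of them intersect. Otherwise the corresponding truth values would have meet $\bot$, and we would have $x\in\bot_q$.

Pairwise intersecting compact intervals have a common point. Here it is unique, since the lengths are arbitrarily small. Call it $h(x)_i$. It lies in $I$, because the centres do.

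For each $k$, the relatively open sets $Z\cap A(i,k,a)_q$ cover $Z$, and on each of them
$$|h(x)_i-a|\le2^{-k}.\tag{6}$$
Thus $h\colon Z\to H$ is continuous. By Tietze's theorem, applied to each coordinate, $h$ extends to some $g\in G$. If $Z$ is empty, take any $g\in G$.

*Step 3: query $g$.* Let $r\supseteq q$ be a position with $r(n)=g$ for some $n$. We claim that
$$V\subseteq[\![\xi=\dot x_n]\!]_r.\tag{7}$$
Put
$$D(i,k)=W\wedge[\![\,|\xi_i-\dot x_{n,i}|<3\cdot2^{-k}\,]\!].$$
The meet of all the $D(i,k)$ is at most $[\![\xi=\dot x_n]\!]$. Since $V$ is open, by (3) it suffices to show $V\subseteq D(i,k)_r$ for all $i,k$.

Let $x\in V$. If $x\in\bot_r$, then $x\in D(i,k)_r$ because $\bot\le D(i,k)$.

Otherwise $x\in K_r$ by (5), and $x\in Z$ because $\bot_q\subseteq\bot_r$. Hence $x_n=g(x)=h(x)$. Choose $a$ with
$$x\in A(i,k,a)_q\subseteq A(i,k,a)_r.$$
By (6) we have $|x_{n,i}-a|<2^{1-k}$. The definition of $\dot x_n$ then gives
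$$x\in[\![\,|\dot x_{n,i}-a|<2^{1-k}\,]\!]_r.$$
Finite meets are pointwise, so the internal triangle inequality yields $x\in D(i,k)_r$. This proves (7).

*Step 4: conclude.* By (7), every $r\supseteq q$ with $g\in\operatorname{ran}r$ belongs to $S(V,M)$. So $S(V,M)$ covers $q$, by Lemma 5.2(iii). This holds for every $q\in S$, so $S(V,M)$ covers $p$ by Lemma 5.2(i). By (4),
$$V\subseteq(jM)_p=M_p.\qquad∎$$

**Proof of Theorem C(b).** By Proposition 5.4, the Hilbert cube is countable in $\mathrm{Sh}(\Omega)$ and in $V^\Omega$. Proposition 3.1 gives statements 1–3 in both.

The construction takes place in ZFC, the algebra $\Omega$ is nontrivial, and $V^\Omega$ satisfies IZF. Since ZFC is consistent if ZF is, the consistency statement follows. ∎

## 6. Two remarks

The algebra $\Omega$ cannot be replaced by the topology of a nonempty space. An enumeration of the reals over a nonempty open set would be a sequence of continuous functions such that every constant function is locally one of them. Evaluating at a point would enumerate the ordinary reals.

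Theorem A also shows that IVT must fail in any model where the Dedekind reals are countable and the Cauchy reals are not. We do not know whether such a model exists.
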